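# Capacity under volume-preserving intrinsic flat convergence: continuity and the exact defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jauregui, Perales and Portegies proved that harmonic capacity is upper semicontinuous under pointed volume-preserving intrinsic flat ($\mathcal{VF}$) convergence. We sharpen their inequality by an explicit term, the resistance at infinity, and prove matching lower bounds for every $1<p<\infty$. If no boundary is lost and the limit is Riemannian in a weak sense, relative capacities converge. If the limit also has one Euclidean end, the sharpened inequality is an equality. No curvature bound is assumed. The same method shows that lower scalar curvature bounds on three-manifolds pass to the smooth part of any $\mathcal{VF}$ limit.

## 1. Introduction

### Previous results

Let local integral current spaces $N_i$ converge to $N$ in the pointed $\mathcal{VF}$ sense. Jauregui, Perales and Portegies [JPP, Theorem 1] proved that the $2$-capacity satisfies
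$$\limsup_{i\to\infty}\operatorname{cap}_{N_i}(\bar B(o_i,r))\le \operatorname{cap}_N(\bar B(o,r)),\tag{1}$$
provided a slightly larger ball of $N$ is compact. They proved a similar statement for sublevel sets, along a subsequence and under a bound on the boundary masses. Their examples show that the inequality can be strict, either for local reasons or because of the geometry at infinity.

I know of no later improvement of (1), and of no lower bound in this setting. Upper bounds for energies on varying spaces hold very generally [P, GMS]. The corresponding lower bounds in [GMS, NRV] use curvature-dimension conditions.

For scalar curvature, the closest result is due to Mazurowski and Yao [MY]. Lower bounds pass from closed three-manifolds $M_i$ to a smooth closed $M$ if the volumes converge and there are smooth surjections $M_i\to M$ with Lipschitz constants tending to $1$. Such maps are not part of $\mathcal{VF}$ convergence.

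### Setting

Throughout, $N_i=(X_i,d_i,T_i)\to N=(X,d,T)$ in the pointed $\mathcal{VF}$ sense of [JPP], in dimension $m\ge2$, with base points $o_i,o$. We replace all spaces by their completions. Write
$$\mu=\|T\|,\qquad \rho=d(o,\cdot),\qquad B(s)=\{\rho<s\},\qquad \bar B(s)=\{\rho\le s\}.$$
A subscript $i$ denotes the corresponding object on $N_i$.

By the definition of convergence, $X$ is proper. Moreover, for arbitrarily large $R$, the balls $B_i(R)$ (for large $i$) and $B(R)$ embed isometrically in a complete space $Z$ so that $o_i\to o$ and $T_i\llcorner B_i(R)\to T\llcorner B(R)$ in the flat distance, with converging masses. Call such an embedding a *window* of radius $R$. Fix a family of windows with unbounded radii.

Let $|df|$ be the norm of the tangential differential. For $K\subset B(s)$ and $s\le\infty$, put
$$\operatorname{Cap}(K;s)=\inf\int|df|^p\,d\mu,\qquad \operatorname{Cap}(K)=\operatorname{Cap}(K;\infty).$$
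The infimum is over Lipschitz $f:X\to[0,1]$ with bounded support, equal to $1$ on $K$ and to $0$ outside $B(s)$. Requiring $f=1$ near $K$ gives the same value, as one sees from $\min(1,f/(1-\varepsilon))$. So for $p=2$ this is the capacity of [JPP], up to normalization.

For $p>1$ define the *resistance* $\operatorname{Res}=\operatorname{Cap}^{-1/(p-1)}\in(0,\infty]$. The lower and upper *resistances at infinity* of the sequence are the monotone limits
$$\mathcal R^-=\lim_{s\to\infty}\liminf_i\operatorname{Res}_i(\bar B_i(s)),\qquad \mathcal R^+=\lim_{s\to\infty}\limsup_i\operatorname{Res}_i(\bar B_i(s)).$$

Let $K\subset B(R_0)$ be compact and let $K_i\subset B_i(R_0)$ be closed. We use three conditions.

- **(K1)** In each window of radius greater than $R_0$, every point of $X$ that is a limit of points $x_{i_k}\in K_{i_k}$, $i_k\to\infty$, lies in $K$.
- **(K2)** $\mu_i(K_i)\to\mu(K)$.
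- **(B)** *No boundary is lost:* $\limsup_i\|\partial T_i\|(B_i(s))\le\|\partial T\|(\bar B(s))$ for all $s$.

Closed balls of a fixed radius satisfy (K1). So do the sublevel sets of [JPP], with windows taken in their common ambient space. Condition (B) is automatic when $\partial T_i=0$.

**Definition.** $N$ is *$p$-regular* if there is a closed set $\Sigma\subset X$ with the following two properties.

1. For each $s$ there are Lipschitz functions $\chi_k:X\to[0,1]$, equal to $1$ near $\Sigma\cap\bar B(s)$, with $\int(\chi_k^p+|d\chi_k|^p)\,d\mu\to0$.
2. $X\setminus\Sigma$ is covered by open sets $V$ with bi-Lipschitz charts $\psi:Q\to V$, where $Q=(-1,1)^m$ or $[0,1)\times(-1,1)^{m-1}$. In each chart, $T\llcorner V=\theta\,\psi_\#[\![Q]\!]$ for an integer $\theta\geq1$, and the metric differential of $\psi$ is almost everywhere a Euclidean norm.

Examples are complete oriented $C^0$ Riemannian manifolds, with or without boundary, and closed oriented Lipschitz submanifolds of Euclidean space. For $p\le2$, oriented polyhedral pseudomanifolds are also $p$-regular.

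Call $K$ *thick* if $\limsup_{t\to0}t^{-m}\mu(K\cap B(x,t))>0$ for every $x\in K\setminus\Sigma$.

If $N$ is a $p$-regular length space, then for **every** $r>0$ the ball $K=\bar B(r)$ is thick and $K_i=\bar B_i(r)$ satisfies (K1) and (K2). Indeed, for $x\in\bar B(r)$ and small $t$, a geodesic from $x$ to $o$ gives a ball of radius $t/2$ in $B(x,t)\cap B(r)$. This proves thickness. It also shows that $\{\rho=r\}$ has no density point in any chart. Hence this sphere is $\mu$-null, which gives (K2).

### New results

**Theorem A.** *Assume (K1) and $1\le p<\infty$. Then*
$$\limsup_i\operatorname{Cap}_i(K_i;s)\le\operatorname{Cap}(K;s)\qquad(R_0<s\le\infty).\tag{2}$$
*If $p>1$, then moreover*
$$\liminf_i\operatorname{Res}_i(K_i)\ge\operatorname{Res}(K)+\mathcal R^-,\qquad \limsup_i\operatorname{Res}_i(K_i)\ge\operatorname{Res}(K)+\mathcal R^+.\tag{3}$$

This contains both main theorems of [JPP]: under their compactness assumption, the ball in (1) is unchanged by completion. Inequality (2) is a modest extension, proved by the method of [P, JPP]. The main result is the converse.

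**Theorem B.** *Let $1<p<\infty$. Assume (K1), (K2) and (B). Suppose $N$ is $p$-regular and $K$ is thick.*

*(a) For $R_0<s<s'<\infty$,*
$$\operatorname{Cap}(K;s')\le\liminf_i\operatorname{Cap}_i(K_i;s)\le\limsup_i\operatorname{Cap}_i(K_i;s)\le\operatorname{Cap}(K;s).$$
*In particular, $\operatorname{Cap}_i(K_i;s)\to\operatorname{Cap}(K;s)$ for all but countably many $s$.*

*(b) Suppose that $\|u\|_{L^q(\mu_i)}\le C\|du\|_{L^p(\mu_i)}$ for all Lipschitz $u$ with bounded support, where $q<\infty$ and $C$ do not depend on $i$. Then $\operatorname{Cap}_i(K_i)\to\operatorname{Cap}(K)$.*

*(c) Suppose instead that $N$ has one Euclidean end. Then both inequalities in (3) are equalities.*

Here *one Euclidean end* means that there are a compact set $C_0\subset X$ and a bi-Lipschitz homeomorphism $\Psi:\{y\in\mathbb R^m:|y|>1\}\to X\setminus C_0$ such that $T\llcorner(X\setminus C_0)=\Psi_\#[\![\vartheta]\!]$ with $|\vartheta|=1$ almost everywhere. The asymptotically flat spaces of [JPP, §5] have this property. For manifolds and $p<m$, the hypothesis in (b) follows from a uniform isoperimetric inequality, such as the one assumed in [JL].

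For example, let spaces without boundary converge to an asymptotically flat manifold, and let $p=2$. Then (1) becomes the identity
$$\frac1{\limsup_i\operatorname{Cap}_i(\bar B_i(r))}=\frac1{\operatorname{Cap}(\bar B(r))}+\mathcal R^-\qquad\text{for every }r>0.$$
The whole jump is described by one number, which does not depend on the set.

For limits that are not $p$-regular we still obtain a lower bound, inequality (8) below. Section 6 shows that Theorem B fails if one drops (B), the Euclidean tangent norms, or the capacity condition on $\Sigma$.

**Theorem C.** *Let the $N_i$ be complete oriented smooth Riemannian three-manifolds without boundary, with $\operatorname{Scal}\ge\kappa$. Let $V\subset X$ be an open set that is locally isometric to a smooth Riemannian three-manifold. Then $\operatorname{Scal}\ge\kappa$ on $V$. The same holds for unpointed $\mathcal{VF}$ convergence of closed three-manifolds.*

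Gromov [G, §6.8] conjectured that nonnegative scalar curvature is preserved under convergence by "$(\alpha,\beta)$-cobordisms" and by "$(\alpha,\beta,\lambda)$-cobordisms", and suggested that volume convergence may be needed. The second version, which includes almost $1$-Lipschitz retractions, was proved in dimension three with volume convergence in [MY]. An $(\alpha,\beta)$-cobordism bounds the intrinsic flat distance by $\beta$. So Theorem C proves the first version in dimension three with volume convergence.

## 2. Preliminaries

In a window, $T_i,T,\mu_i,\mu$ denote the restrictions to the balls of radius $R$. The set $Y=\operatorname{spt}T$ is then compact. We may take $Z$ to be a separable Banach space.

Translating the $i$th ball by $o-o_i$, we may assume $o_i=o$, so that $\rho$ is a single function on $Z$. This preserves (K1). It also preserves weak convergence $T_i\to T$, because translations preserve flat distances and the translates of $T$ converge weakly to $T$. From now on we use only weak convergence and convergence of masses.

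These imply $\mu_i\rightharpoonup\mu$ against bounded continuous functions [P, Lemma 2.7]. In particular, the $\mu_i$ are uniformly tight. Thus any Borel functions $f_i:Z\to[0,1]$ have a subsequence with $f_i\mu_i\rightharpoonup f\mu$ for some $0\le f\le1$.

We use the usual calculus rules for $|df|$, lower semicontinuity of mass on open sets, and the following facts.

**(F1)** [P, Lemmas 3.2 and 6.1] Given a Lipschitz $f$ and $\varepsilon>0$, $\mu$-almost all of $X$ is covered by countably many disjoint compact sets $A$ such that $\operatorname{Lip}(f|_A)\le|df|+\varepsilon$ on $A$.

**(F2)** For bounded Lipschitz $f$,
$$\partial(T\llcorner f)=(\partial T)\llcorner f-T\llcorner df,\qquad \|T\llcorner df\|\le|df|\,\mu .$$
The inequality follows from (F1) and the locality of currents [AK1, Theorem 3.5]. The slices satisfy $\int\mathbf M\langle T,f,t\rangle\,dt=\mathbf M(T\llcorner df)$ [AK1, Theorem 5.6].

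**(F3)** [AK1, Proposition 5.1] If $S$ is a normal current and $\xi,\xi'$ are tuples of $1$-Lipschitz functions, then
$$|S(\varphi,\xi)-S(\varphi,\xi')|\le\sum_j\Big(\int|\varphi||\xi_j-\xi_j'|\,d\|\partial S\|+\operatorname{Lip}(\varphi)\int_{\operatorname{spt}\varphi}|\xi_j-\xi_j'|\,d\|S\|\Big).$$

**(F4)** [AK1, Theorem 8.5] If integral currents with bounded masses and boundary masses converge weakly to a current, that current is integral.

Write $[a]=\min(1,\max(0,a))$ and $\eta_t=[2-\rho/t]$. For $p>1$ and $A,A'\ge0$, calculus gives the series law
$$\min_{0\le a\le1}\big((1-a)^pA+a^pA'\big)=\big(A^{-1/(p-1)}+A'^{-1/(p-1)}\big)^{-(p-1)}.\tag{4}$$

## 3. Proof of Theorem A

Let $s<\infty$, let $f$ be admissible for $\operatorname{Cap}(K;s)$, and take a window of radius $R>s+1$. Put $L=1+\operatorname{Lip}f$ and fix $0<\varepsilon<1/(8L)$.

By (F1) there are finitely many disjoint compact sets $A_\ell\subset Y$ with $\mu(Y\setminus\bigcup A_\ell)<\varepsilon$ and $c_\ell:=\operatorname{Lip}(f|_{A_\ell})\le|df|+\varepsilon$ on $A_\ell$. Add finitely many singletons, with $c_\ell=0$, so that $\bigcup A_\ell$ is $\varepsilon$-dense in $Y$.

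Choose $b>0$ so that these sets have mutual distances at least $6b$. Extend $f|_{A_\ell}$ to a $c_\ell$-Lipschitz function on the closed $b$-neighbourhood $V_\ell$ of $A_\ell$ in $Z$. The resulting function on $\bigcup V_\ell$ is $2L$-Lipschitz. Extend it to a $2L$-Lipschitz function $F$ on $Z$. Then $|F-f|\le3L\varepsilon$ on $Y$, and
$$\limsup_i\int|dF|^pd\mu_i\le\sum_\ell c_\ell^p\,\mu(V_\ell)+(2L)^p\mu\Big(Z\setminus\bigcup\operatorname{int}V_\ell\Big)\le\int(|df|+\varepsilon)^pd\mu+2(2L)^p\varepsilon .$$

The function $F'=[(F-4L\varepsilon)/(1-8L\varepsilon)]$ equals $1$ on an open set $O_1\supset K$ and $0$ on an open set $O_0\supset Y\cap\{\rho\ge s\}$. Let $Y_\delta$ be the closed $\delta$-neighbourhood of $Y$. By (K1) and the compactness of $Y$, there is $\delta>0$ such that, for large $i$,
$$K_i\cap Y_{2\delta}\subset O_1,\qquad \{\rho\ge s\}\cap Y_{2\delta}\subset O_0 .$$
Put $\zeta=[\operatorname{dist}(\cdot,Y)/\delta-1]$ and
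$$F''=(1-\zeta)F'+\zeta\,\Big[\frac{s-\rho}{s-R_0}\Big].$$
Extended by zero, $F''$ is admissible for $\operatorname{Cap}_i(K_i;s)$ when $i$ is large. It equals $F'$ on $Y_\delta$, and $\mu_i(Z\setminus Y_\delta)\to0$. Letting $i\to\infty$ and then $\varepsilon\to0$ proves (2) for finite $s$. The case $s=\infty$ follows because $\operatorname{Cap}(K;s)$ decreases to $\operatorname{Cap}(K)$.

Now let $f_1$ be admissible for $\operatorname{Cap}_i(K_i;s)$ and $f_2$ for $\operatorname{Cap}_i(\bar B_i(s))$. At almost every point one of their differentials vanishes. Testing with $(1-a)f_1+af_2$ and using (4) gives
$$\operatorname{Res}_i(K_i)\ge\operatorname{Res}_i(K_i;s)+\operatorname{Res}_i(\bar B_i(s)).$$
Apply (2) and let $s\to\infty$. This proves (3). ∎

## 4. Lower semicontinuity of the energy

We encode the gradient of $f_i$ in the current $\partial(T_i\llcorner f_i)$ and use the weak continuity of $\partial$. Related ideas appear for functions on currents and varying hypersurfaces in Euclidean space in [ADS, OR]. The next lemma identifies the limit of $T_i\llcorner f_i$.

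**Lemma 1.** *Let $T_i,T$ be any integral $n$-currents in $Z$, $n\geq1$, with $Y=\operatorname{spt}T$ compact. Suppose $T_i\to T$ weakly and $\mathbf M(T_i)\to\mathbf M(T)$. Let $f_i:Z\to[0,1]$ be Borel functions with*
$$f_i\|T_i\|\rightharpoonup f\|T\|,\qquad C:=\sup_i\mathbf M(\partial(T_i\llcorner f_i))<\infty.$$
*Then $T_i\llcorner f_i\to T\llcorner f$ weakly.*

*Proof.* Write $\mu=\|T\|$. Let $S$ be the pointwise limit of the functionals $T_i\llcorner f_i$ along an arbitrary free ultrafilter. It suffices to show that $S=T\llcorner f$. The functional $S$ is multilinear and local. For $1$-Lipschitz $\xi_j$ it satisfies
$$|S(\varphi,\xi)|\le\int|\varphi|f\,d\mu,\qquad |(T-S)(\varphi,\xi)|\le\int|\varphi|(1-f)\,d\mu.\tag{5}$$

We check the continuity axiom. Let $\xi^k\to\xi$ pointwise, with all components $1$-Lipschitz. Then $\varepsilon_k=\max_j\sup_Y|\xi_j^k-\xi_j|\to0$. By (5), replacing $\varphi$ by $\varphi_\delta=\varphi\cdot[1-\operatorname{dist}(\cdot,Y)/\delta]$ does not change $S(\varphi,\cdot)$. Apply (F3) to $T_i\llcorner f_i$ and $\varphi_\delta$, and pass to the limit in $i$:
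$$|S(\varphi,\xi^k)-S(\varphi,\xi)|\le nC\sup|\varphi|\,(\varepsilon_k+2\delta)+n\operatorname{Lip}(\varphi_\delta)\,\varepsilon_k\,\mu(Y).$$
Let $k\to\infty$ and then $\delta\to0$. Thus $S$ is a current, and $\|S\|\le\mu$.

Cover $\mu$-almost all of $Z$ by disjoint bi-Lipschitz images of compact subsets of $\mathbb R^n$. An $n$-current in $\mathbb R^n$ with absolutely continuous mass is given by an $L^1$ density [AK1, Theorem 3.8]. Comparing the densities of $S$ and $T$ on each piece gives $S=T\llcorner h$ for a Borel function $h$. By (5), $|h|\le f$ and $|1-h|\le1-f$ almost everywhere. Hence $h=f$. ∎

Let $\mathcal N$ be the class of bounded Borel functions $f$ on $X$, with bounded support, such that $\partial(T\llcorner f)$ has finite mass and its mass measure is absolutely continuous with respect to $\mu$ off $\operatorname{spt}\partial T$. Denote the density by $|Df|$, and set $|Df|=0$ on $\operatorname{spt}\partial T$.

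**Proposition 2.** *Assume (B) and $1<p<\infty$. Let $f_i:X_i\to[0,1]$ be Lipschitz functions vanishing outside $B_i(s)$, with $\sup_i\int|df_i|^pd\mu_i<\infty$. In a window of radius $R>s+1$, a subsequence satisfies $f_i\mu_i\rightharpoonup f\mu$, where $0\le f\le1$, $f=0$ outside $\bar B(s)$, and the following hold.*

*(i) $f\in\mathcal N$, and $\int_O|Df|^pd\mu\le\liminf_i\int_O|df_i|^pd\mu_i$ for every open $O\subset Z$.*

*(ii) If (K1) and (K2) hold, $s>R_0$, and $f_i=1$ on $K_i$, then $f=1$ almost everywhere on $K$.*

*(iii) If $T$ has multiplicity one $\mu$-almost everywhere on a closed set $D\subset Z$, then for every $a\in\mathbb R$,*
$$\limsup_i\int_D|f_i-a|^pd\mu_i\le\int_D|f-a|^pd\mu.$$

*Proof.* By tightness, a subsequence of $(\mathrm{id},f_i)_\#\mu_i$ converges weakly on $Z\times[0,1]$. Disintegrate the limit as $d\lambda_x(t)\,d\mu(x)$ and put $f(x)=\int t\,d\lambda_x(t)$. Then $f_i\mu_i\rightharpoonup f\mu$.

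(i) Choose $s_1\in(s,R)$ with $\|\partial T\|(\{\rho=s_1\})=0$. By (B), the numbers $\|\partial T_i\|(\{\rho<s_1\})$ are bounded. Let $E\subset\{\rho\le s\}$ be closed and disjoint from $\operatorname{spt}\partial T$. By (B) and lower semicontinuity of mass,
$$\limsup_i\|\partial T_i\|(E)\le\|\partial T\|(\{\rho<s_1\})-\|\partial T\|(\{\rho<s_1\}\setminus E)=0.\tag{6}$$

By (F2),
$$\|\partial(T_i\llcorner f_i)\|\le f_i\|\partial T_i\|+|df_i|\mu_i,$$
so these measures have bounded mass. Lemma 1 gives $\partial(T_i\llcorner f_i)\to\partial(T\llcorner f)$ weakly, and the limit has finite mass.

Let $\varphi\ge0$ be bounded and continuous, with support in $O\setminus\operatorname{spt}\partial T$. Lower semicontinuity of mass, (6) and Hölder's inequality give
$$\int\varphi\,d\|\partial(T\llcorner f)\|\le\liminf_i\int\varphi|df_i|\,d\mu_i\le\|\varphi\|_{L^{p/(p-1)}(\mu)}\liminf_i\Big(\int_O|df_i|^pd\mu_i\Big)^{1/p}.$$
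Duality proves (i).

(ii) By (K1), each point of $Y\setminus K$ has a neighbourhood that misses $K_i$ for all large $i$. So every subsequential limit of $\mu_i\llcorner K_i$ is at most $\mu\llcorner K$. By (K2) it equals $\mu\llcorner K$. Hence $f\mu\ge\mu\llcorner K$.

(iii) For all but countably many $t\in(0,1)$ we have $1_{\{f_i>t\}}\mu_i\rightharpoonup\theta_t\mu$, where $\theta_t(x)=\lambda_x((t,1])$. By slicing and Fatou's lemma, for almost every $t$ there is a further subsequence along which the currents $T_i\llcorner\{f_i>t\}$ are integral with bounded boundary masses.

By Lemma 1 and (F4), $T\llcorner\theta_t$ is integral. Thus $\theta_t\in\{0,1\}$ almost everywhere on $D$. Using a countable dense set of such $t$, we get $\lambda_x=\delta_{f(x)}$ for almost every $x\in D$. Now test the weak convergence against the upper semicontinuous function $1_D(x)|t-a|^p$. ∎

For the rest of this section, $N$ is $p$-regular. In a chart, let $G$ be the measurable, uniformly elliptic metric tensor given by the metric differential. Then $\mu=\theta\sqrt{\det G}\,dy$ in the chart [AK1, §9].

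Let $\mathcal W$ be the class of bounded functions $u$ with bounded support such that $u\circ\psi\in W^{1,p}_{\rm loc}(\operatorname{int}Q)$ in every chart and $|du|:=|d(u\circ\psi)|_G$ belongs to $L^p(\mu)$. For Lipschitz $u$ this agrees with the earlier meaning of $|du|$.

**Lemma 3.** *If $f\in\mathcal N$ and $|Df|\in L^p(\mu)$, then $f\in\mathcal W$ and $|df|\le|Df|$ almost everywhere.*

*Proof.* The set $\psi(\operatorname{int}Q)$ misses $\operatorname{spt}\partial T$. Identify functions with their pullbacks to $Q$. For $\varphi\in C_c^\infty(\operatorname{int}Q)$ and $1$-Lipschitz functions $\xi_2,\dots,\xi_m$ on $X$, the definition of mass gives
$$\Big|\int f\det(\nabla\varphi,\nabla\xi_2,\dots,\nabla\xi_m)\,dy\Big|\le\int|\varphi|\,|Df|\sqrt{\det G}\,dy.$$
Taking the $\xi_j$ to be extensions of small multiples of coordinate functions shows that all distributional derivatives of $f$ lie in $L^p$. We may therefore integrate by parts. For each fixed tuple $\xi$ this gives
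$$|\det(\nabla f,\nabla\xi_2,\dots,\nabla\xi_m)|\le|Df|\sqrt{\det G}\quad\text{a.e.}\tag{7}$$

Let $\xi^k=d(x_k,\cdot)$, with $(x_k)$ dense in $X$. For a Lipschitz map into $\ell^\infty$, the metric differential is almost everywhere the norm of the weak\* differential [AK2, Theorem 3.5]. Applied to the Kuratowski embedding, this says that at almost every point
$$|v|_G=\sup_k|d\xi^k(v)|\quad\text{for all }v\in\mathbb R^m.$$
Since $G$ is Euclidean, every $G$-unit covector at such a point is a limit of covectors $\pm d\xi^k$.

Outside one null set, (7) holds for all tuples from this countable family. Approximate $m-1$ orthonormal covectors orthogonal to $df$. The left side of (7) then tends to $|df|\sqrt{\det G}$. ∎

**Lemma 4.** *Let $u\in\mathcal W$ vanish outside $\bar B(s)$ and equal a constant $c$ almost everywhere on a thick compact set $K\subset B(s)$, possibly empty. Let $s'>s$. Then there are Lipschitz functions $u_k$, supported in $B(s')$ and equal to $c$ on $K$, with $\|u_k-u\|_{L^p}+\|d(u_k-u)\|_{L^p}\to0$.*

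*Proof.* Subtracting a Lipschitz function, we may assume $c=0$. Since $u$ is bounded, $(1-\chi_k)u\to u$ in the stated norm. So we may assume that $u$ has compact support in $X\setminus\Sigma$. By a Lipschitz partition of unity, we may assume that $u$ has compact support in a single chart contained in $B(s')$.

Extend $u\circ\psi$ by even reflection if $Q$ is a half-cube, and then by zero. This gives $w\in W^{1,p}(\mathbb R^m)$. Let $E$ be the union of $\mathbb R^m\setminus(-1,1)^m$, the set $\psi^{-1}(K)$ and, in the half-cube case, its reflection. Then $E$ is closed, it has positive upper density at each of its points, and $w=0$ almost everywhere on $E$.

We use two classical facts [AH, Theorems 6.2.1 and 9.1.3]. Outside a set of zero $p$-capacity, every point is a Lebesgue point of $w$. If the precise representative of $w$ vanishes on $E$ outside such a set, then $w\in W_0^{1,p}(\mathbb R^m\setminus E)$.

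Positive upper density forces the value of $w$ at each Lebesgue point in $E$ to be zero. So $w$ is a $W^{1,p}$ limit of functions in $C_c^\infty(\mathbb R^m\setminus E)$. Restrict these to $Q$, transfer them to $X$, and extend by zero. ∎

## 5. Proof of Theorem B

**(a)** Define
$$\operatorname{Cap}^\partial(K;s)=\inf\Big\{\int|Df|^pd\mu:\ f\in\mathcal N,\ 0\le f\le1,\ f=1\text{ a.e. on }K,\ f=0\text{ off }\bar B(s)\Big\}.$$
Apply Proposition 2(i) and (ii) to almost minimizers, along a subsequence realizing the lower limit. For **every** limit space, assuming only (K1), (K2) and (B), this gives
$$\liminf_i\operatorname{Cap}_i(K_i;s)\ge\operatorname{Cap}^\partial(K;s).\tag{8}$$

If $N$ is $p$-regular and $K$ is thick, Lemmas 3 and 4 and truncation give $\operatorname{Cap}^\partial(K;s)\ge\operatorname{Cap}(K;s')$. Together with (2), this proves the inequalities in (a). The last assertion holds because a monotone function has at most countably many discontinuities.

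**(b)** Choose admissible $f_i$ with $\int|df_i|^pd\mu_i\le\operatorname{Cap}_i(K_i)+1/i$. These energies are bounded, by (2). For $\varepsilon\in(0,1)$, the Sobolev inequality gives $\mu_i(\{f_i>\varepsilon\})\le C_\varepsilon$, uniformly in $i$. For $t>R_0$, testing with $\eta_t(f_i-\varepsilon)_+/(1-\varepsilon)$ yields
$$(1-\varepsilon)\operatorname{Cap}_i(K_i;2t)^{1/p}\le\big(\operatorname{Cap}_i(K_i)+1/i\big)^{1/p}+C_\varepsilon^{1/p}/t .$$
By (a), $\liminf_i\operatorname{Cap}_i(K_i;2t)\ge\operatorname{Cap}(K)$. Let $i\to\infty$, then $t\to\infty$, then $\varepsilon\to0$. With (2), this proves (b).

**(c)** On the end, $\mu$ is comparable to $\Psi_\#\mathcal L^m$, and $\rho(\Psi(y))$ is comparable to $|y|$ for large $|y|$. The Poincaré inequality on Euclidean annuli therefore gives constants $\Lambda>2$ and $C_P$ with the following property. For all large $t$ and each $u\in\mathcal W$ with $0\le u\le1$, there is $a\in[0,1]$ such that
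$$\int_{\{t\le\rho\le2t\}}|u-a|^pd\mu\le C_P\,t^p\int_{\{t/\Lambda<\rho<\Lambda t\}}|du|^pd\mu.\tag{9}$$
This holds first for Lipschitz $u$, and then on $\mathcal W$ by Lemma 4.

Fix $s>R_0$. Consider any subsequence along which $\operatorname{Cap}_i(K_i)\to\gamma$ and $\operatorname{Cap}_i(\bar B_i(s))\to b$. Both limits are finite, by (2). We claim that
$$\gamma\ge\min_{0\le a\le1}\big((1-a)^p\operatorname{Cap}(K)+a^pb\big).\tag{10}$$

Take admissible $f_i$ with energies tending to $\gamma$, and fix $J\in\mathbb N$. Choose $J$ large values $t>s$ whose shells $\{t/\Lambda<\rho<\Lambda t\}$ are disjoint. After passing to a subsequence, one fixed value $t$ among them satisfies
$$\int_{\{t/\Lambda<\rho_i<\Lambda t\}}|df_i|^pd\mu_i\le\varepsilon:=\frac{\gamma+1}J\quad\text{for all }i.$$
We may also assume that the energies of $f_i$ on $\{\rho_i<2t\}$ and on $\{\rho_i>t\}$ converge, to $e_1$ and $e_2$ respectively. Then $e_1+e_2\le\gamma+\varepsilon$.

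Apply Proposition 2 to $\eta_{\Lambda t}f_i$, which equals $f_i$ on $B_i(\Lambda t)$. By Lemma 3 the limit $f$ lies in $\mathcal W$, and $f=1$ almost everywhere on $K$. Put $\delta=(C_P\varepsilon)^{1/p}$. By (9) and Proposition 2(i) and (iii), there is $a\in[0,1]$ with
$$\limsup_i t^{-p}\int_{\{t\le\rho\le2t\}}|f_i-a|^pd\mu_i\le t^{-p}\int_{\{t\le\rho\le2t\}}|f-a|^pd\mu\le\delta^p.$$

The function $\eta_t(f-a)$ equals $1-a$ almost everywhere on $K$. Lemma 4 and Proposition 2(i) give
$$(1-a)\operatorname{Cap}(K)^{1/p}\le\|d(\eta_t(f-a))\|_{L^p}\le e_1^{1/p}+\delta .$$
The function $a\eta_t+(1-\eta_t)f_i$ on $X_i$ has bounded support and equals $a$ on $\bar B_i(s)$. Its differential has norm at most $(1-\eta_t)|df_i|+|f_i-a||d\eta_t|$. Hence
$$a\,b^{1/p}\le e_2^{1/p}+\delta .$$
By Minkowski's inequality,
$$\big((1-a)^p\operatorname{Cap}(K)+a^pb\big)^{1/p}\le(\gamma+\varepsilon)^{1/p}+2\delta.$$
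Letting $J\to\infty$ proves (10).

By (4), inequality (10) says that along the subsequence
$$\lim_i\operatorname{Res}_i(K_i)\le\operatorname{Res}(K)+\lim_i\operatorname{Res}_i(\bar B_i(s)).$$
Apply this once to a subsequence realizing $\liminf_i\operatorname{Res}_i(\bar B_i(s))$, and once to a subsequence realizing $\limsup_i\operatorname{Res}_i(K_i)$. Letting $s\to\infty$ gives the reverse of each inequality in (3). ∎

## 6. Sharpness

In these examples $m=3$ and $p=2$. The Euclidean unit ball has capacity $4\pi$.

**Every resistance at infinity occurs.** Give $\mathbb R^3$ the metric $dt^2+a_i(t)^2g_{S^2}$. Here $a_i(t)=t$ on $[0,i]$, $a_i(t)=i$ on $[i,i+\ell_i]$, and $a_i(t)=t-\ell_i$ afterwards. These spaces converge to Euclidean space, and for $r<i$,
$$\operatorname{Res}_i(\bar B_i(r))=\int_r^\infty\frac{dt}{4\pi a_i^2}=\frac1{4\pi r}+\frac{\ell_i}{4\pi i^2}.$$
The last term can have any limit in $[0,\infty]$.

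**Condition (B) cannot be dropped.** In [JPP, §4, Example 3], $\mathbb R^3$ is cut along the unit sphere and the pieces are moved a distance $1/i$ apart. The limit is $\mathbb R^3$, but the unit ball has zero relative capacity in each $N_i$. All hypotheses of Theorem B(a) other than (B) hold. So that local jump is caused by the loss of boundary.

**The Euclidean tangent norms cannot be dropped.** Fix $q>2$, which may be arbitrarily close to $2$. Let $X=(\mathbb R^3,\|\cdot\|_q)$, and let $X_i$ be $\mathbb R^3$ with the metric
$$d_i(x,y)=\min\big(|x-y|,\ \|x-y\|_q+1/i\big).$$
Use the standard current on each space. All mass measures equal Lebesgue measure, because each metric is at most the Euclidean one and makes the coordinates $1$-Lipschitz.

On the disjoint union, put $x\in X_i$ at distance $\|x-y\|_q+1/i$ from $y\in X$, and at distance $\|x-y\|_q+1/i+1/j$ from $y\in X_j$ for $j\ne i$. Embed this space in a Banach space. The inclusions of $\mathbb R^3$ are uniformly Lipschitz and converge uniformly, so affine homotopies give pointed $\mathcal{VF}$ convergence.

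Let $K_i$ and $K$ be the Euclidean unit ball. Since $d_i$ is locally Euclidean, $\operatorname{Cap}_i(K_i)=4\pi$ and the Sobolev inequality is uniform. The energy on $X$ is $\int\|\nabla f\|_{q'}^2$, where $q'=q/(q-1)$.

If $\operatorname{Cap}(K)$ were $4\pi$, a minimizing sequence would also minimize the Euclidean energy. Its gradients would converge in $L^2$ to that of $u=\min(1,1/|x|)$. But $\|\nabla u\|_{q'}>|\nabla u|$ almost everywhere outside $K$. So $\operatorname{Cap}(K)>4\pi$, and the conclusion of (b) fails.

**The condition on $\Sigma$ cannot be dropped.** In $\mathbb R^5$, let $P=\mathbb R^3\times\{0\}$, and let $S$ be the unit three-sphere in $\mathbb R^4\times\{0\}$ centred at $3e_1$. The cycles $X_i=P\cup(S+e_5/i)$ converge to $X=P\cup S$. Let $K_i=K$ be the unit ball of $P$. Then $\operatorname{Cap}_i(K_i)=4\pi$ and $\mathcal R^\pm=0$.

If $\operatorname{Cap}(K)$ were $4\pi$, a minimizing sequence would subconverge in $W^{1,2}_{\rm loc}$ to $u$ on $P$ and to a constant on $S$. The two traces on $P\cap S$ would agree, but $u$ is not constant there. So the conclusion of (c) fails, although $X$ is a smooth submanifold away from $\Sigma=P\cap S$.

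## 7. Proof of Theorem C

We follow the $\mu$-bubble comparison of [MY] and use their barrier function. Lemma 1 replaces their almost $1$-Lipschitz maps and also allows higher multiplicity. Only one window is used, so the proof covers the unpointed case.

Fix $x\in V$, a window containing a neighbourhood of $x$, and a small $r>0$. Put $\tau=d_Z(x,\cdot)$. Let $B_t$ and $S_t$ be the geodesic ball and sphere about $x$ in $V$. Since $\partial T=0$ near $x$, the constancy theorem gives $T\llcorner B_{3r}=\theta[\![B_{3r}]\!]$ for an integer $\theta\ge1$ and a suitable orientation.

**Step 1: the bubbles.** Let $\Xi=\chi(\tau)\nabla\tau$ on $B_{3r}$, where $0\le\chi\le1$ is smooth, supported in $(r/4,2r)$, and equal to $1$ near $r$. Put $H=\operatorname{div}\Xi$. Then $\int_{B_r}H=|S_r|$. Near $S_r$, the function $H$ is the mean curvature of the geodesic spheres.

By [DGP, Theorem 1.1], a bounded Lipschitz function on a subset of a metric space has a bounded Lipschitz extension with the same asymptotic Lipschitz constant at each point of the subset. Extend $H$ to $Z$ in this way, so that
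$$\lim_{\delta\to0}\operatorname{Lip}(H|_{B_Z(z,\delta)})=|\nabla H|(z)\qquad(z\in S_r).\tag{11}$$

On $X_i\cap\{\tau<2r\}$, choose smooth functions $\tau_i,H_i$ within $1/i$ of $\tau,H$, with
$$|\nabla\tau_i|\le1+1/i,\qquad |\nabla H_i|(z)\le\operatorname{Lip}(H|_{B_Z(z,1/i)})+1/i.$$
They are obtained by mollification and a partition of unity. By Sard's theorem we may assume that $r/2$ and $3r/2$ are regular values of $\tau_i$. Put
$$W_i=\{r/2<\tau_i<3r/2\},\qquad D_i=\{\tau_i<r\},$$
$$\beta(t)=\frac{(r-t)^3}{(t-r/2)^2(3r/2-t)^2},\qquad h_i=H_i+\beta(\tau_i).$$
Among sets $\Omega$ of finite perimeter with $\Omega\triangle D_i\Subset W_i$, minimize
$$\mathcal A_i(\Omega)=|\partial\Omega|-\int_\Omega H_i+\int_{\Omega\triangle D_i}|\beta(\tau_i)| .$$

Up to a constant, this is the $\mu$-bubble functional of $h_i$. The function $h_i$ tends to $+\infty$ at the inner boundary of $W_i$ and to $-\infty$ at the outer boundary. Nearby level sets of $\tau_i$ are therefore barriers, and a smooth minimizer $\Omega_i$ exists [G], [Z, Proposition 2.1].

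Each component $\Gamma$ of $\partial\Omega_i$ has mean curvature $h_i$. Stability with test function $1$ gives $\int_\Gamma(|A|^2+\operatorname{Ric}(\nu,\nu)+\partial_\nu h_i)\le0$. The Gauss equation and Gauss–Bonnet then give
$$\int_\Gamma w_i\le8\pi,\qquad w_i:=\kappa+\tfrac32h_i^2-2|\nabla h_i|.\tag{12}$$
Since $\beta^2-4|\beta'|$ is bounded below, $w_i\ge-C$ on $W_i$, uniformly in $i$.

**Step 2: the bubbles converge with their areas.** For small $\delta>0$, the coarea formula gives a regular value $t\in(r-\delta,r+\delta)$ with
$$|\{\tau_i=t\}|\le\frac{1+1/i}{2\delta}\,\mu_i(\{|\tau_i-r|<\delta\}).$$
Compare $\Omega_i$ with $\{\tau_i<t\}$, and let $i\to\infty$ and then $\delta\to0$. This gives
$$\limsup_i\mathcal A_i(\Omega_i)\le\theta\Big(|S_r|-\int_{B_r}H\Big)=0.\tag{13}$$
In particular, the areas $|\partial\Omega_i|$ are bounded.

Pass to a subsequence with $1_{\Omega_i}\mu_i\rightharpoonup f\mu$. By Lemma 1 and (F4), $[\![\Omega_i]\!]$ converges to the integral current $T\llcorner f$, which is supported in $B_{2r}$. Since $|\Xi|\le1$,
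$$\liminf_i|\partial\Omega_i|\ge\mathbf M(\partial(T\llcorner f))\ge\int f\operatorname{div}\Xi\,d\mu=\lim_i\int_{\Omega_i}H_i .$$
With (13), this forces both $|\partial\Omega_i|-\int_{\Omega_i}H_i$ and $\int_{\Omega_i\triangle D_i}|\beta(\tau_i)|$ to tend to zero. As $|\beta|$ is bounded below away from $r$, we get $f=1_{B_r}$. Therefore
$$\partial[\![\Omega_i]\!]\to\theta[\![S_r]\!]\ \text{ weakly},\qquad|\partial\Omega_i|\to\theta|S_r|.\tag{14}$$

**Step 3: one component covers the sphere.** Extend normal coordinates on $B_{2r}$ to a bounded Lipschitz map $y:Z\to\mathbb R^3$. For each component $\Gamma$, the Euclidean isoperimetric inequality applied to the integral cycle $y_\#[\![\Gamma]\!]$ gives
$$\Big|\int_\Gamma y_1\,dy_2\wedge dy_3\Big|\le C|\Gamma|^{3/2}.$$
By (14), the sum of these integrals over all components tends to $\pm\frac{4\pi}3\theta r^3\ne0$. The total area is bounded. Hence a component $\Gamma_i$ of largest area satisfies $|\Gamma_i|\ge c>0$ for large $i$.

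By (14), Lemma 1 applies to the currents $\partial[\![\Omega_i]\!]$ with weights $1_{\Gamma_i}$. Along a subsequence there is a function $k\ge0$ on $S_r$ with
$$\mathcal H^2\llcorner\Gamma_i\rightharpoonup k\,\mathcal H^2\llcorner S_r,\qquad[\![\Gamma_i]\!]\to[\![S_r]\!]\llcorner k .$$
The limit is an integral cycle by (F4), so $k$ is a constant integer. Since $|\Gamma_i|\ge c$, we have $k\ge1$.

**Step 4: conclusion.** Put $w=\kappa+\frac32H^2-2|\nabla H|$ on $S_r$. By (11) and $\beta(r)=\beta'(r)=0$, we have $\liminf w_i(z_i)\ge w(z)$ whenever points $z_i\in W_i$ converge to $z\in S_r$, also along subsequences. Since $w_i\ge-C$ and $S_r$ is compact, (12) and Step 3 give $k\int_{S_r}w\le8\pi$. Hence
$$\int_{S_r}w\le8\pi.\tag{15}$$

The standard expansions in normal coordinates give, on $S_r$,
$$|\mathring A|=O(r),\qquad\partial_\tau H=-2r^{-2}+O(1),\qquad|\nabla^{S_r}H|=O(1).$$
Thus $|\nabla H|=-\partial_\tau H+O(r^2)$. The Riccati and Gauss equations give
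$$\tfrac32H^2+2\partial_\tau H=2K_{S_r}-\operatorname{Scal}-|\mathring A|^2,$$
where $K_{S_r}$ is the Gauss curvature. By Gauss–Bonnet, (15) becomes
$$\int_{S_r}\big(\kappa-\operatorname{Scal}+O(r^2)\big)\le0.$$
Divide by $|S_r|$ and let $r\to0$. This gives $\operatorname{Scal}(x)\ge\kappa$. ∎
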